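\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Optimal area-charge inequalities]{Optimal area-charge inequalities for time-symmetric initial data sets of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C21, 53C24, 49Q05}
\keywords{Area-charge inequality, Rigidity, $\mu$-bubbles, Compression bodies}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
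\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{abstract}
We determine how the area-charge inequality for a mean-convex boundary component of a time-symmetric Einstein-Maxwell initial data set depends on topology. For complete data under the dominant energy condition, compact or not, we bound the area from below and classify the case of equality. The homological, irreducibility and uniform positivity hypotheses of Cruz and Mendes are not needed. Our bounds are optimal on every compact 3-manifold that carries charged data and, when the cosmological constant is negative, on every noncompact one as well. The main tool is an existence theorem for $\mu$-bubbles that cobound a compression body with the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A black hole of given electric charge cannot be arbitrarily small. Gibbons \cite{Gibbons} made this precise by proving $|\Sigma|\ge4\pi Q^2$ for stable minimal surfaces. The estimate was extended to stable marginally trapped surfaces \cite{DJR} and to a nonzero cosmological constant \cite{Simon}. Its equality case leads to splitting theorems \cite{GM,Mendes}, recently also for surfaces with free boundary \cite{FN}. A survey is given in \cite{DG}. A mean-convex boundary need not be stable, and its least possible area depends on the topology of the manifold behind it. Our purpose is to find this dependence.

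Throughout, $M$ is a connected oriented 3-manifold with nonempty compact boundary, and $\Sigma$ is a component of $\p M$. Given $\Lambda\in\R$, we call $(M,g,E)$ \emph{admissible} if $g$ is complete as a metric space, the vector field $E$ and the scalar curvature $R_g$ satisfy
\begin{equation}\label{dec}
\div_gE=0,\qquad R_g\ge2\Lambda+2|E|^2,
\end{equation}
and $\p M$ has nonnegative mean curvature with respect to the outward normal. The \emph{charge} of a closed surface $S$ with unit normal $N$ is
\[
Q(S)=\frac1{4\pi}\int_S\langle E,N\rangle .
\]
We write $Q=Q(\Sigma)$, with $N$ pointing into $M$. The data form a \emph{cylinder} if they are isometric to $(I\times\Sigma,\,dt^2+g_0,\,a\p_t)$, where $I=[0,\ell]$ or $[0,\infty)$, $a$ is a constant, and $g_0$ has Gaussian curvature $\Lambda+a^2$.

Cruz and Mendes \cite{CM} proved that
\begin{equation}\label{cm}
4\Lambda Q^2\le1,\qquad |\Sigma|\ge\frac{8\pi Q^2}{1+\sqrt{1-4\Lambda Q^2}},
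\end{equation}
with equality in the area bound only for cylinders, under two further hypotheses. The first is $H_2(M,\Sigma)=0$. The second, imposed when $M$ is noncompact or $\Lambda<0$, is that $\Lambda+|E|^2$ be uniformly positive; for $\Lambda=0$ this excludes all asymptotically flat data. For $\Lambda<0$ they also obtained a bound involving the genus $\g(\Sigma)$, when $\Sigma$ is incompressible and $M$ is compact, irreducible and free of closed non-orientable surfaces. Earlier, Dain, Jaramillo and Reiris \cite[Theorem~2.2]{DJR} had shown that in asymptotically flat maximal data with $\Lambda=0$, a surface screening an end has area at least $4\pi Q^2/b_2(M)$.

Let $s(M)$ be the dimension of the subspace of $H_2(M;\R)$ spanned by embedded 2-spheres. The exact sequence of the pair gives
\[
s(M)\le b_2(M)\le1+\dim H_2(M,\Sigma;\R).
\]
Our first result concerns a nonnegative cosmological constant.

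\begin{theorem}\label{thm:pos}
Let $(M,g,E)$ be admissible with $\Lambda\ge0$. Suppose that $Q\ne0$ and $s=s(M)<\infty$. Then $s\ge1$, $4\Lambda Q^2\le s^2$, and
\begin{equation}\label{pos}
|\Sigma|\ge\frac{8\pi Q^2}{s+\sqrt{s^2-4\Lambda Q^2}}.
\end{equation}
If equality holds in \eqref{pos}, then $s=1$, $\Sigma$ is a sphere, and the data form a cylinder.
\end{theorem}

Nothing is assumed about the geometry of the ends. If $H_2(M,\Sigma)=0$, then $s\le1$, and we obtain \eqref{cm} and its rigidity without uniform positivity.

When $\Lambda<0$, surfaces of every genus can carry charge, and a finer invariant is needed. A \emph{compression region} is a compact connected smooth domain $W\subset M$ such that $\p W=\Sigma\sqcup S$, with $S\subset\operatorname{int}M$ possibly empty, and $\pi_1(\Sigma)\to\pi_1(W)$ is onto. A component of $S$ is \emph{active} if the component of $\overline{M\setminus W}$ containing it is noncompact or meets $\p M$. Otherwise it is \emph{inert}. Let $k$ be the number of active spheres. Let $x$ and $y$ be the sums of $\max\{\g-1,0\}$ over the active and the inert components, respectively. Put
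\begin{equation}\label{AW}
\cA_W=\frac{2\pi}{|\Lambda|}\Big(2y+x-k+\sqrt{(x+k)^2+4|\Lambda|Q^2}\Big),\qquad \cA=\inf_W\cA_W .
\end{equation}
The number $\cA$ depends only on $\Lambda$, $Q$ and the diffeomorphism type of $(M,\Sigma)$.

\begin{theorem}\label{thm:neg}
If $(M,g,E)$ is admissible with $\Lambda<0$, then
\begin{equation}\label{neg}
|\Sigma|\ge\cA .
\end{equation}
If equality holds, then either the data form a cylinder, or $E=0$ and $M$ is obtained from a cylinder $[0,\ell]\times\Sigma$ by identifying $(\ell,z)$ with $(\ell,\sigma(z))$, where $\sigma$ is an isometric involution without fixed points.
\end{theorem}

\begin{corollary}\label{cor}
Let $(M,g,E)$ be admissible with $\Lambda<0$ and $s=s(M)<\infty$. Put $\gamma=\g(\Sigma)-1$ if $\Sigma$ has positive genus and is $\pi_1$-injective in $M$, and $\gamma=0$ otherwise. Then
\begin{equation}\label{explicit}
|\Sigma|\ge\frac{2\pi}{|\Lambda|}\Big(\gamma-s+\sqrt{(\gamma+s)^2+4|\Lambda|Q^2}\Big),
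\end{equation}
and equality implies the conclusion of Theorem~\ref{thm:neg}.
\end{corollary}

For $s\le1$ this gives \eqref{cm}, with no lower bound on $|E|$. An irreducible manifold has $s=0$, so the genus bound of \cite[Theorem~2]{CM} also follows, now for noncompact $M$ too and with non-orientable surfaces allowed. In the uncharged case $R_g\ge-6$, Cruz \cite[Theorem~1.5]{Cruz} recently extended a result of Nunes \cite{Nunes} to noncompact manifolds of bounded geometry. He proved $|\p M|\ge\frac{4\pi}3(\g_0-1)$, with rigidity, where $\g_0\ge2$ is the least genus of a homologically nontrivial surface. Active components are homologically nontrivial, so Theorem~\ref{thm:neg} gives that result without bounded geometry.

The next theorem shows that these bounds cannot be improved, even on one fixed manifold.

\begin{theorem}\label{thm:opt}
Fix $M$, $\Sigma$, $\Lambda$ and $Q$. Let $\cA_*$ be the infimum of $|\Sigma|$ over all admissible data on $M$ with $Q(\Sigma)=Q$.
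\begin{enumerate}
\item Let $\Lambda\ge0$. Suppose that $M$ is compact and carries some admissible data with $Q(\Sigma)\neq0$. Then $s(M)=b_2(M)$. If $0<|Q|$ and $4\Lambda Q^2<b_2(M)^2$, then $\cA_*$ equals the right-hand side of \eqref{pos}.
\item Let $\Lambda<0$, and let $M$ be arbitrary. Then $\cA_*=\cA$. Here we take $Q=0$ if $M$ is compact and $\p M=\Sigma$, as the divergence theorem requires.
\end{enumerate}
In both cases the infimum is approached by data with totally geodesic boundary.
\end{theorem}

Thus, on a manifold as in (1), the inequalities \eqref{cm} hold for all admissible data if and only if $b_2(M)=1$. For $\Lambda\ge0$ and noncompact $M$, we show that \eqref{pos} is optimal for each value of $s$, but we do not compute $\cA_*$ for each manifold.

Finally, mean-convexity can be given up far from $\Sigma$ at an explicit cost. This applies in particular to compact pieces of incomplete data.

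\begin{theorem}\label{thm:band}
Let $M$ be compact and let \eqref{dec} hold. Let $\Gamma\subset\p M\setminus\Sigma$ be a nonempty union of boundary components, and assume weak mean-convexity only on $\p M\setminus\Gamma$. Set
\[
L=\dist(\Sigma,\Gamma),\qquad\Lambda_L=\Lambda-\frac{\pi^2}{3L^2}.
\]
Then the inequalities of Theorem~\ref{thm:pos} (if $\Lambda_L\ge0$ and $Q\ne0$) or of Theorem~\ref{thm:neg} (if $\Lambda_L<0$) hold with $\Lambda_L$ in place of $\Lambda$. The constant $\pi^2/3$ cannot be lowered.
\end{theorem}

As in \cite{CM}, we use Gromov's $\mu$-bubbles \cite{Gromov}, in the manner of Zhu \cite{Zhu21,Zhu23}. The difficulty is that minimization among Caccioppoli sets remembers only the homology class of $\Sigma$. The theorem of Meeks, Simon and Yau \cite{MSY} controls the topology, but it needs mean-convex barriers, which a general end does not have. We overcome this in Proposition~\ref{prop:bubble}, where repeated minimization in covering spaces produces a $\mu$-bubble that is a compression region. Our rigidity proof takes no limit of $\mu$-bubbles, and this is why it needs neither uniform positivity nor bounded geometry.

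\medskip

\textbf{Outline of the paper.} Section~\ref{sec:models} contains the model data and the gluing constructions. In Section~\ref{sec:est} we construct the $\mu$-bubbles, estimate the areas of their boundary components, and prove local rigidity. The main results are proved in Section~\ref{sec:proofs}.

\section{The models}\label{sec:models}

Condition \eqref{dec} is the dominant energy condition for time-symmetric Einstein-Maxwell data with uncharged matter and no magnetic field. It is convenient to replace $E$ by the 2-form $\omega=\iota_E\,dv_g$. Then $|\omega|=|E|$, the equation $\div_gE=0$ becomes $d\omega=0$, and $4\pi Q(S)=\int_S\omega$. We may therefore vary $g$ while keeping $\omega$ and all charges fixed.

\medskip

\noindent\textbf{Cylinders and throats.} The cylinders are the slices of Bertotti-Robinson and Nariai type described in \cite[Section~2]{CM}. We need a variant with room for gluing. Let $F$ be a closed connected oriented surface, and let $q\in\R$ and $A>0$ satisfy
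\begin{equation}\label{strict}
\Lambda A^2+16\pi^2q^2<2\pi\chi(F)A .
\end{equation}
A metric $h$ on $F$ of area $A$ and constant curvature $\kappa_h$ then has $\kappa_h>\Lambda+(4\pi q/A)^2$. Hence there is a 2-form $\beta$ on $F$ that vanishes on a small disc and satisfies
\[
\int_F\beta=4\pi q,\qquad\kappa_h>\Lambda+|\beta|_h^2 .
\]
We call $([0,1]\times F,\,dt^2+h,\,\omega=\beta)$ a \emph{throat} of area $A$ and charge $q$. It satisfies the inequality in \eqref{dec} strictly.

Throats can be joined by a reflection-invariant form of the Gromov-Lawson construction \cite{GL}; compare \cite{CarlottoLi}. We give a proof because the area of the boundary must be controlled.

\begin{lemma}\label{lem:handle}
Let $(M,g,E)$, possibly disconnected, satisfy \eqref{dec}. Let $z_1\ne z_2$ be points near which $E=0$ and $R_g>2\Lambda$.
\begin{enumerate}
\item[a)] If $z_1,z_2$ are interior points, the oriented connected sum at these points carries data that satisfy \eqref{dec} and are unchanged outside arbitrarily small neighborhoods of $z_1,z_2$.
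\item[b)] If $z_1,z_2\in\p M$ and $g$ is a product $dt^2+g_{\p M}$ near them, the same holds for the manifold obtained by attaching an oriented 1-handle there. The new part of the boundary is totally geodesic and has arbitrarily small area.
\end{enumerate}
\end{lemma}

\begin{proof}
In case b), double the metric locally, so that in normal coordinates $\xi$ at $z_i$ it is invariant under $\xi_3\mapsto-\xi_3$. Each step below preserves this symmetry, and at the end we keep the half $\xi_3\ge0$.

Fix $c$ with $6c>2\Lambda$, and let $g_c$ be the metric of constant curvature $c$ in normal coordinates. Given $\delta>0$, a slowly varying function of $\log|\xi|$ provides a cutoff $\eta$, supported in $|\xi|<\delta$ and equal to $1$ near $0$, with
\[
|\xi||\nabla\eta|+|\xi|^2|\nabla^2\eta|\le\delta .
\]
Both $g$ and $g_c$ are Euclidean up to $O(|\xi|^2)$. Therefore $\eta g_c+(1-\eta)g$ has scalar curvature $6c\eta+(1-\eta)R_g+O(\delta)$, which exceeds $2\Lambda$ for small $\delta$. So we may assume that near both points
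\[
g=(1-cr^2)^{-1}dr^2+r^2g_{S^2},\qquad r\le r_0,
\]
with $r_0$ as small as we wish.

Let $\zeta(r)$ be a nonincreasing cutoff equal to $1$ near $0$ and to $0$ near $r_0$. Replace $1-cr^2$ by $V=1-cr^2-2m\zeta(r)/r$. The scalar curvature becomes $6c+4m\zeta'/r^2$, which exceeds $2\Lambda$ for small $m>0$. For such $m$ we also have $(rV)'\ge\frac12$, and $V$ has a single zero $r_m$, near which $\zeta=1$. In terms of the distance $t$ from $\{r=r_m\}$, the radius solves $\ddot r=\frac12V'(r)$ with $\dot r(0)=0$. Hence it extends to a smooth even function of $t$, and the two regions $\{r\ge r_m\}$ glue smoothly along an isometry of their boundary spheres.

In case b), the new boundary is fixed by a reflection, so it is totally geodesic. Since $rV\ge\frac12(r-r_m)$, each half of the neck contributes boundary area $2\pi\int_{r_m}^{r_0}rV^{-1/2}dr=O(r_0^2)$.
\end{proof}

\noindent\textbf{Cosmological constant $\Lambda\ge0$.} Let $s\ge1$, $Q\ne0$ and $4\Lambda Q^2<s^2$. For $F=S^2$ and $q=Q/s$, inequality \eqref{strict} holds when $A$ is slightly larger than $8\pi q^2/(1+\sqrt{1-4\Lambda q^2})$. Take $s$ such throats and join their spheres $\{0\}\times S^2$ by $s-1$ thin 1-handles. The result is $S^3$ with $s+1$ balls removed. Its joined boundary component $\Sigma$ is a totally geodesic sphere of charge $Q$, whose area is as close as we wish to the right-hand side of \eqref{pos}. Replacing $[0,1]$ by $[0,\infty)$ gives complete noncompact examples with $s(M)=s$. Dividing the charge among several throats is the mechanism behind the examples in \cite{DJR,WY}.

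\medskip

\noindent\textbf{Cosmological constant $\Lambda<0$.} Here the inequality in \eqref{dec} holds at large scales. Indeed,
\[
R_{r^2g}=r^{-2}R_g,\qquad|\omega|^2_{r^2g}=r^{-4}|\omega|_g^2,
\]
so on a compact set any pair $(r^2g,\omega)$ satisfies it strictly once $r$ is large.

Different scales can be connected as follows. Let $h$ be any metric and $\beta$ any 2-form on a closed surface $F$, and suppose that
\begin{equation}\label{scales}
r^{-2}\kappa_h>\Lambda+r^{-4}|\beta|_h^2\quad\text{on $F$, for all }r\in[r_1,r_2].
\end{equation}
The metric $dt^2+r(t)^2h$ has scalar curvature $2\kappa_h/r^2-4\ddot r/r-2\dot r^2/r^2$. Let $r(t)$ pass slowly enough from $r_1$ to $r_2$, and be constant near both ends. Then this metric and $\omega=\beta$ satisfy \eqref{dec}. We call the result an \emph{expanding neck}. For the pair $(h,\beta)$ of a throat, \eqref{scales} holds for all $r\ge1$, because $|\Lambda|r^2+\kappa_h-r^{-2}|\beta|_h^2$ increases with $r$.

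\medskip

\noindent\textbf{Torical bands.} For $0<L<\ell$ and $h$ flat, consider the metric
\begin{equation}\label{torus}
dt^2+\cos^{4/3}\Big(\frac{\pi t}{2\ell}\Big)h\quad\text{on }[0,L]\times T^2,
\end{equation}
which is the model for Gromov's band inequality \cite{Gromov}. It has $R_g=2\pi^2/(3\ell^2)$, and $\Sigma=\{0\}\times T^2$ is totally geodesic. For any $\Lambda<\pi^2/(3\ell^2)$, a small multiple of the area form of $h$ gives data that satisfy \eqref{dec}, with $Q\ne0$ and $s(M)=0$.

\section{Area-charge estimates and local rigidity}\label{sec:est}

The mean curvature $H$ of the boundary of a domain is the divergence of its outward unit normal. The second fundamental form is denoted by $\II$.

\subsection{Compression regions}

Part a) of the next lemma is standard, and the independence argument in part b) is that of \cite[Proposition~4.3]{DJR}.

\begin{lemma}\label{lem:top}
Let $W$ be a compression region, with $\p W=\Sigma\sqcup S$. Orient $S$ by the normal pointing out of $W$.
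\begin{enumerate}
\item[a)] If $S=\varnothing$, then $W$ is a handlebody. Otherwise $W$ is obtained from $[0,1]\times S$ by attaching oriented 1-handles to $\{0\}\times S$, with $S=\{1\}\times S$.
\item[b)] The charges of the active components add up to $Q$. These components are linearly independent in $H_2(M;\R)$. In particular $k\le s(M)$.
\item[c)] If $\Sigma$ has positive genus and is $\pi_1$-injective in $M$, then $x+y=\g(\Sigma)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Attach 2-handles in $W$ to a collar of $\Sigma$, along essential curves, for as long as possible. We obtain a domain $W'$ with $\p W'=\Sigma\sqcup F$. Dually, $W'$ is $[0,1]\times F$ with 1-handles attached, so each component of $F$ is $\pi_1$-injective in $W'$. By the loop theorem, it is also $\pi_1$-injective in $\overline{W\setminus W'}$.

Since $\pi_1(W')\to\pi_1(W)$ is onto, van Kampen's theorem shows that each component $Z$ of $\overline{W\setminus W'}$ contains just one component $F_Z$ of $F$, and that $\pi_1(F_Z)\to\pi_1(Z)$ is an isomorphism. By \cite[Theorem~10.2]{Hempel} and Perelman's solution of the Poincar\'e conjecture, such a $Z$ is either $[0,1]\times F_Z$ or a ball, with finitely many open balls removed. Removing a ball has the same effect as joining a copy of $[0,1]\times S^2$ by a 1-handle. If $S\ne\varnothing$, each $Z$ that is an unpunctured ball cancels against a 1-handle. This proves a).

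b) The total charge of $S$ is $Q$. The inert components together bound a compact domain, so their total charge is zero. For an active component $S_i$, there is a proper path that starts on $\Sigma$, runs in $W$ to $S_i$, crosses it, and continues outside $W$ to $\p M$ or to infinity. Its intersection number with $S_j$ is $\delta_{ij}$, which gives independence.

c) Here $\pi_1(W)\cong\pi_1(\Sigma)$, which is neither free nor a nontrivial free product. By a), $\pi_1(W)$ is the free product of a free group and the groups $\pi_1(S_i)$. Hence one $S_i$ has genus $\g(\Sigma)$ and all the others are spheres.
\end{proof}

\subsection{$\mu$-bubbles with controlled topology}

In this subsection $(X,g)$ is a compact connected oriented 3-manifold, $\Sigma$ is a component of $\p X$, and $w$ is a smooth \emph{positive} function on $X$ such that
\begin{equation}\label{barrier}
H>w\ \text{ on }\Sigma,\qquad H>-w\ \text{ on }\p X\setminus\Sigma .
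\end{equation}
We use the functional
\[
\cF(\Omega)=P(\Omega)+\int_\Omega w,
\]
where $P$ is the perimeter in the interior. Its local minimizers have smooth boundary $S$; see \cite[Proposition~2.1]{Zhu21} or \cite[Proposition~12]{ChodoshLi}. With $N$ the outward normal, $S$ has $H=-w$ and is \emph{stable}:
\begin{equation}\label{stab}
\int_S|\nabla\varphi|^2-\big(\Ric(N,N)+|\II|^2-\langle\nabla w,N\rangle\big)\varphi^2\ge0\quad\text{for all }\varphi\in C_c^\infty(S).
\end{equation}

The following observation will be used several times.

\begin{itemize}
\item[(T)] Let $f$ be an isometric immersion of a Riemannian 3-manifold $\Omega$ into another, and suppose $f$ is injective on the interior of $\Omega$. If $f(z_1)=f(z_2)$ with $z_1\ne z_2$, then $z_1,z_2\in\p\Omega$, the images of the outward normals at these points are opposite, and $H(z_1)+H(z_2)\ge0$.
\end{itemize}
Indeed, small neighborhoods of $z_1$ and $z_2$ have images with disjoint interiors. So they are half-balls that touch from opposite sides, and we compare their boundaries as graphs over the common tangent plane.

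The first step minimizes $\cF$ in a covering space and shows that the minimizer projects injectively. Exchange arguments in coverings are familiar from the theory of least area surfaces \cite{FHS}.

\begin{lemma}\label{lem:step}
Assume \eqref{barrier}. There is a compact connected smooth domain $\Omega\subset X$, with $\p\Omega=\Sigma\sqcup S$ and $S\subset\operatorname{int}X$, such that:
\begin{enumerate}
\item[a)] $S$ has $H=-w$, is stable, and satisfies $|S|\le|\Sigma|$;
\item[b)] $\pi_1(\Omega)$ and $\pi_1(\Sigma)$ have the same image in $\pi_1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:\hat X\to X$ be the covering associated with the image of $\pi_1(\Sigma)$, and lift $g$ and $w$. The surface $\Sigma$ lifts diffeomorphically to a component $\hat\Sigma$ of $\p\hat X$. Let $C_t$ and $D_t$ be the $t$-neighborhoods of $\hat\Sigma$ and of $\p\hat X\setminus\hat\Sigma$, and let $Y=-\nabla\dist(\cdot,\p\hat X)$. By \eqref{barrier} and the compactness of $X$, there is $\delta>0$ such that $C_{3\delta}$ and $D_{3\delta}$ are disjoint collars, with
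\[
\div Y>w\ \text{ on }C_{3\delta},\qquad\div Y>-w\ \text{ on }D_{3\delta}.
\]

\medskip
\noindent\textbf{Existence.} Minimize $\cF$ among Caccioppoli sets with $C_\delta\subset\Omega\subset\hat X\setminus D_\delta$. Local compactness in $BV$ and lower semicontinuity give a minimizer $\Omega$. Integrating $\div Y$ over $C_\delta$, we find
\begin{equation}\label{energy}
\cF(\Omega)\le\cF(C_\delta)\le|\Sigma| .
\end{equation}
Since $\inf w>0$, the set $\Omega$ has finite volume.

Let $z$ be a point of the support of $\Omega$ outside $C_{2\delta}$, and put $v(r)=\operatorname{vol}(\Omega\cap B_r(z))$. Comparison with $\Omega\setminus B_r(z)$ and the isoperimetric inequality give $v^{2/3}\le Cv'$ for almost all $r\le r_0$. The constants $C$ and $r_0$ do not depend on $z$, because $\hat X$ covers a compact manifold. Thus $v(r_0)$ has a uniform positive lower bound. As the volume is finite, $\Omega$ is bounded.

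The divergence theorem and $|Y|=1$ give
\begin{align*}
\cF(\Omega\cup C_{2\delta})&\le\cF(\Omega)-\int_{C_{2\delta}\setminus\Omega}(\div Y-w),\\
\cF(\Omega\setminus D_{2\delta})&\le\cF(\Omega)-\int_{\Omega\cap D_{2\delta}}(\div Y+w).
\end{align*}
Hence $C_{2\delta}\subset\Omega\subset\hat X\setminus D_{2\delta}$ up to null sets, and $\Omega$ is a local minimizer. We may therefore take it to be a compact smooth domain with $\p\Omega=\hat\Sigma\sqcup\hat S$, where $\hat S$ is stable and has $H=-w$. It is connected, since discarding a component that misses $\hat\Sigma$ would decrease $\cF$.

\medskip
\noindent\textbf{Injectivity.} Let $\Omega'$ be the set of $z\in\Omega$ such that no other point of $\Omega$ lies over $p(z)$. It contains $C_\delta$, because all other preimages of $p(C_\delta)$ lie in $D_\delta$. We claim that $P(\Omega')\le P(\Omega)$.

Over a small evenly covered ball $B\subset\operatorname{int}X$, only finitely many sheets meet $\Omega$. Their intersections with $\Omega$ define a $BV$ map $u:B\to\{0,1\}^n$. The map defined in the same way by $\Omega'$ is $\Theta\circ u$, where $\Theta$ fixes the standard basis vectors and sends all other elements of $\{0,1\}^n$ to $0$. If two elements differ in exactly one entry, at most one of them is a basis vector. Hence $\Theta$ is 1-Lipschitz for the $\ell^1$ distance. The measure $\sum_i|Du_i|$ is $\|u^+-u^-\|_1$ times the area measure of the jump set, so
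\[
\sum_i|D(\Theta\circ u)_i|\le\sum_i|Du_i| .
\]
Thus the push-forward by $p$ of the perimeter measure of $\Omega'$ is at most that of $\Omega$. This proves the claim.

It follows that $\cF(\Omega')\le\cF(\Omega)-\int_{\Omega\setminus\Omega'}w$. By minimality, $\Omega\setminus\Omega'$ is a null set, so $p$ is injective on the interior of $\Omega$. No double point lies on $\hat\Sigma\subset\Omega'$. No double point lies on $\hat S$ either, by (T), since $H=-w<0$ there. Hence $p$ embeds $\Omega$ in $X$. The image satisfies a) by \eqref{energy}, and b) because it lifts to $\hat X$.
\end{proof}

Property b) is weaker than surjectivity of $\pi_1(\Sigma)\to\pi_1(\Omega)$. We obtain surjectivity by iteration.

\begin{proposition}\label{prop:bubble}
Assume \eqref{barrier}. There is a compression region $W\subset X$, with $\p W=\Sigma\sqcup S$ and $|S|\le|\Sigma|$, such that every component $S_i$ of $S$ satisfies
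\begin{equation}\label{GB}
\int_{S_i}\Big(\frac12R_g+\frac34w^2-|\nabla w|\Big)\le2\pi\chi(S_i).
\end{equation}
\end{proposition}

\begin{proof}
Choose constants $0<c_1<c_2<\dots<\bar c$ with $H>w+\bar c$ on $\Sigma$. Put $\Omega_0=X$. Define $\Omega_j$, with $\p\Omega_j=\Sigma\sqcup S^j$, by applying Lemma~\ref{lem:step} to the manifold $\Omega_{j-1}$ and the function $w+c_j$. This is allowed because, for $j\ge2$, the surface $S^{j-1}$ has $H=-(w+c_{j-1})>-(w+c_j)$.

The surfaces $S^j$ stay at a fixed positive distance from $\p X$. For $\p X\setminus\Sigma$, this holds because $\Omega_j\subset\Omega_1$. For $\Sigma$, fix a collar in which $\div Y>w+\bar c$. If $S^j$ entered it, comparison with a parallel surface at the point of $S^j$ nearest to $\Sigma$ would give $\div Y\le w+c_j$ there, which is false.

The $S^j$ are stable, their areas are bounded, and the functions $w+c_j$ are bounded in every $C^l$ norm. Their second fundamental forms are therefore uniformly bounded \cite[Theorem~3.6]{ZZ}. (Otherwise rescaling at points of maximal curvature would produce a complete, nonflat, two-sided stable minimal surface in $\R^3$, contrary to \cite{FCS}.) Moreover $H\le-\min w<0$ on $S^j$. Hence there is $\tau_0>0$, independent of $j$, with the following properties. We have $\tau_0<\dist(S^j,\p X)$, the outward normal exponential map of $S^j$ is an immersion on $[0,\tau_0]\times S^j$, and all the corresponding parallel surfaces have negative mean curvature.

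For $0\le\tau\le\tau_0$, attach the collar $[0,\tau]\times S^j$ to $\Omega_j$. We obtain a compact manifold $\Omega_j^\tau$ immersed in $X$. The set of $\tau$ for which this immersion is injective is an interval containing $0$. It is open in $[0,\tau_0]$ by compactness, and closed by (T). Thus $\Omega_j^{\tau_0}$ is embedded in $X$. It contains the $\tau_0$-neighborhood of $\Omega_j$ and retracts onto $\Omega_j$.

The compact sets $\Omega_j$ decrease, so they converge to their intersection in the Hausdorff distance. For large $j$ we therefore have
\[
\Omega_j\subset\Omega_{j-1}\subset\Omega_j^{\tau_0}.
\]
Then $\pi_1(\Omega_j)\to\pi_1(\Omega_{j-1})$ is injective. By Lemma~\ref{lem:step}~b), its image equals that of $\pi_1(\Sigma)$. Hence $\pi_1(\Sigma)\to\pi_1(\Omega_j)$ is onto, and we take $W=\Omega_j$.

Finally, if $\kappa$ denotes the Gaussian curvature of $S=S^j$, the Gauss equation gives
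\[
\Ric(N,N)+|\II|^2=\tfrac12\big(R_g+|\II|^2+H^2\big)-\kappa\ge\tfrac12R_g+\tfrac34w^2-\kappa,
\]
since $|\II|^2\ge H^2/2$ and $|H|\ge w$. Taking $\varphi$ in \eqref{stab} to be the indicator function of $S_i$ and using the Gauss-Bonnet theorem, we obtain \eqref{GB}.
\end{proof}

\subsection{Area-charge estimates}

\begin{proposition}\label{prop:est}
Suppose either that $(M,g,E)$ is admissible and $\lambda<\Lambda$, or that it is as in Theorem~\ref{thm:band} and $\lambda<\Lambda_L$. Then there are a compression region $W$, with $\p W=\Sigma\sqcup S_1\sqcup\dots\sqcup S_n$, and numbers $A_i>0$ such that, with $q_i=Q(S_i)$,
\begin{equation}\label{est}
\sum_iA_i\le|\Sigma|,\qquad\lambda A_i^2+16\pi^2q_i^2\le2\pi\chi(S_i)A_i .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ell>0$ with $\lambda<\Lambda-\pi^2/(3\ell^2)$, and with $\ell<L$ in the case of Theorem~\ref{thm:band}. If $M$ is compact, put $X=M$, and put $\Gamma=\varnothing$ in the admissible case. If $M$ is noncompact, completeness provides a compact connected smooth domain $X\supset\p M$ such that $\Gamma=\p X\setminus\p M$ has distance greater than $\ell$ from $\Sigma$.

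Let $f$ be supported in a small collar of $\Sigma$, with $f=0$ and outward normal derivative $1$ on $\Sigma$. Replace $g$ by $e^{2\eta f}g$, keeping $\omega$ fixed. For small $\eta>0$, the surface $\Sigma$ keeps its area and becomes strictly mean-convex. We still have $\dist(\Sigma,\Gamma)>\ell$, and
\[
\tfrac12R_g\ge\lambda+\frac{\pi^2}{3\ell^2}+|E|^2\quad\text{on }X .
\]
We work with the new metric from now on.

Smoothing the distance from $\Sigma$ gives a function $\phi_0:X\to[0,\ell]$ with $|\nabla\phi_0|\le1$, equal to $0$ on $\Sigma$ and to $\ell$ on $\Gamma$. For small $\delta>0$ set
\[
\phi=\delta\ell+(1-2\delta)\phi_0,\qquad w=\frac{2\pi}{3\ell}\tan\frac{\pi\phi}{2\ell}.
\]
Then $w>0$ and $|\nabla w|\le\frac{\pi^2}{3\ell^2}+\frac34w^2$. As $\delta\to0$, we have $w\to0$ on $\Sigma$ and $w\to\infty$ on $\Gamma$. All other boundary components have $H\ge0$. So \eqref{barrier} holds for small $\delta$.

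Apply Proposition~\ref{prop:bubble}, and let $A_i$ be the area of $S_i$. By \eqref{GB} and the Cauchy-Schwarz inequality,
\[
2\pi\chi(S_i)\ge\int_{S_i}(\lambda+|E|^2)\ge\lambda A_i+\frac{16\pi^2q_i^2}{A_i}.\qedhere
\]
\end{proof}

\subsection{Local rigidity}

The next result is a variant of \cite[Proposition~6]{CM}, and uses the foliation method of \cite{BBN,Nunes}. We do not assume that $\Sigma$ is area-minimizing or outermost. For graphs over $\Sigma$, the mean curvature is now taken with respect to the normal $N$ pointing away from $\Sigma$, into $M$. Thus $H\le0$ on $\Sigma$ itself.

\begin{proposition}\label{prop:local}
Let $(M,g,E)$ be admissible, and assume:
\begin{itemize}
\item[$(*)$] every graph $\Sigma'\subset\operatorname{int}M$ over $\Sigma$, in a small collar, with $H\le0$ satisfies $|\Sigma'|\ge|\Sigma|$.
\end{itemize}
Then
\begin{equation}\label{stable}
\Lambda|\Sigma|^2+16\pi^2Q^2\le2\pi\chi(\Sigma)|\Sigma| .
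\end{equation}
If equality holds, a collar of $\Sigma$ is a cylinder, with $a=4\pi Q/|\Sigma|$.
\end{proposition}

\begin{proof}
If $H\not\equiv0$ on $\Sigma$, mean curvature flow for a short time produces a graph with $H<0$ and smaller area, contrary to $(*)$. If $\Sigma$ is minimal but unstable, the same is achieved by moving it along the first eigenfunction of the Jacobi operator. So $\Sigma$ is a stable minimal surface. The test function $1$ gives
\[
2\pi\chi(\Sigma)\ge\frac12\int_\Sigma(R_g+|\II|^2)\ge\Lambda|\Sigma|+\frac{16\pi^2Q^2}{|\Sigma|},
\]
which is \eqref{stable}.

Suppose that equality holds. Then the constants lie in the kernel of the Jacobi operator, which is therefore $-\Delta$. The implicit function theorem gives a foliation of a collar by graphs $\Sigma_t$, $0\le t<\delta$, with $\Sigma_0=\Sigma$, constant mean curvature $H(t)$ and lapse $\varphi>0$. Put $u(t)=|\Sigma_t|-|\Sigma|$, so that $u'=H\int_{\Sigma_t}\varphi$. If $u$ took a negative value, there would be a $t$ with $u(t)<0$ and $u'(t)<0$. Then $H(t)<0$, contrary to $(*)$. Hence $u\ge0$.

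Divide the equation $H'=-\Delta\varphi-(\Ric(N,N)+|\II|^2)\varphi$ by $\varphi$ and integrate. Since $Q(\Sigma_t)=Q$, we get
\begin{multline}\label{fol}
H'\int_{\Sigma_t}\frac1\varphi+\int_{\Sigma_t}\Big(|\nabla\log\varphi|^2+\frac{|\II|^2+H^2}2\Big)
=2\pi\chi(\Sigma)-\frac12\int_{\Sigma_t}R_g\\
\le2\pi\chi(\Sigma)-\Lambda|\Sigma_t|-\frac{16\pi^2Q^2}{|\Sigma_t|}.
\end{multline}
The last expression is a smooth function of $|\Sigma_t|$ that vanishes at $|\Sigma|$, so it is at most $Cu(t)$. After decreasing $\delta$ and enlarging $C$, we obtain $H'\le Cu$, and then $u(t)\le C\int_0^tu$. Gronwall's inequality gives $u\equiv0$, and so $H\equiv0$.

Now \eqref{fol} shows that each leaf is totally geodesic, that $\varphi$ is constant on it, and that $E=aN$ and $R_g=2\Lambda+2a^2$ along it. The collar is therefore a Riemannian product, and $\Sigma$ has Gaussian curvature $\Lambda+a^2$.
\end{proof}

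\section{Proof of the main results}\label{sec:proofs}

\subsection{Inequalities and rigidity: Theorems~\ref{thm:pos}, \ref{thm:neg} and \ref{thm:band}}

\begin{proof}[Proof of the inequalities]
We use only Proposition~\ref{prop:est} and Lemma~\ref{lem:top}. The argument thus also proves the inequalities of Theorem~\ref{thm:band}, on reading $\Lambda_L$ for $\Lambda$.

\medskip
\noindent\textbf{Case $\Lambda\ge0$.} Take $\lambda=\Lambda-\varepsilon$ in Proposition~\ref{prop:est}. If $S_i$ is not a sphere, \eqref{est} gives $4\pi|q_i|\le\sqrt\varepsilon A_i$. Hence the total charge $Q_\varepsilon$ of the active spheres satisfies
\[
4\pi|Q_\varepsilon-Q|\le\sqrt\varepsilon\,|\Sigma| .
\]
Since $Q\ne0$, there is an active sphere for small $\varepsilon$, and so $s\ge1$.

There are at most $s$ active spheres. Let $B_\varepsilon\le|\Sigma|$ be the sum of their $A_i$. Divide the second inequality of \eqref{est} by $A_i$ and sum over these spheres. Using $\sum q_i^2/A_i\ge Q_\varepsilon^2/B_\varepsilon$, we find
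\[
(\Lambda-\varepsilon)B_\varepsilon^2+16\pi^2Q_\varepsilon^2\le4\pi sB_\varepsilon .
\]
Letting $\varepsilon\to0$ along a subsequence gives $B\in[0,|\Sigma|]$ with $\Lambda B^2-4\pi sB+16\pi^2Q^2\le0$. It follows that $4\Lambda Q^2\le s^2$ and that $B$ is at least the smallest root of this polynomial. That root is the right-hand side of \eqref{pos}.

\medskip
\noindent\textbf{Case $\Lambda<0$.} Take any $\lambda<\Lambda$ and write $\g_i=\g(S_i)$. Since $A_i>0$ and $|\lambda|>|\Lambda|$, solving \eqref{est} gives
\begin{equation}\label{root}
\frac{|\lambda|}{2\pi}A_i\ge\g_i-1+\sqrt{(\g_i-1)^2+4|\Lambda|q_i^2}.
\end{equation}
The inert components contribute at least $2y$ to the sum of the right-hand sides. Summing over the active components, we have
\[
\sum(\g_i-1)=x-k,\qquad\sum|\g_i-1|=x+k,\qquad\sum q_i=Q .
\]
By the triangle inequality for the vectors $(|\g_i-1|,2\sqrt{|\Lambda|}\,q_i)\in\R^2$, they contribute at least $x-k+\sqrt{(x+k)^2+4|\Lambda|Q^2}$. Thus
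\[
|\lambda||\Sigma|\ge|\Lambda|\cA_W\ge|\Lambda|\cA .
\]
Letting $\lambda\to\Lambda$ proves \eqref{neg}.

\medskip
The bands \eqref{torus}, with $\ell$ close to $L$, show that the conclusion $s\ge1$ in Theorem~\ref{thm:band} fails for any constant smaller than $\pi^2/3$.
\end{proof}

\begin{proof}[Proof of the rigidity statements]
Assume that equality holds in \eqref{pos} or \eqref{neg}. Let $\Sigma'$ be a graph as in $(*)$. Removing the slab between $\Sigma$ and $\Sigma'$ leaves admissible data with the same topology and the same charge. The inequality just proved then gives $|\Sigma'|\ge|\Sigma|$. So $(*)$ holds, and hence so does \eqref{stable}.

We claim that \eqref{stable} is an equality. If $\Lambda\ge0$, then $Q\ne0$ and \eqref{stable} force $\Sigma$ to be a sphere and to satisfy \eqref{cm}. The right-hand side of \eqref{pos} is strictly decreasing in $s$. Hence $s=1$, and $|\Sigma|$ is a root of the polynomial in \eqref{stable}.

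If $\Lambda<0$, let $W_0$ be a collar of $\Sigma$. The larger root of that polynomial is $\cA_{W_0}$. This is true also when the other boundary of $W_0$ is inert, because then $Q=0$. Thus $|\Sigma|\ge\cA_{W_0}\ge\cA=|\Sigma|$, and the claim follows.

By Proposition~\ref{prop:local}, a collar of $\Sigma$ is a cylinder. Let $\Phi$ be the normal exponential map of $\Sigma$. Let $T\in(0,\infty]$ be maximal such that $\Phi$ embeds $[0,T)\times\Sigma$ as a cylinder. Note that $\dist(\Phi(t,z),\Sigma)=t$ for $t<T$. If $T=\infty$, the image of $\Phi$ is open and closed, and we are done.

If $T<\infty$, completeness extends $\Phi$ to an isometric immersion of $[0,T]\times\Sigma$, with $E=a\Phi_*\p_t$. The immersion $\Phi_T=\Phi(T,\cdot)$ is totally geodesic. There are three possibilities.

\medskip
\noindent\textbf{Case 1: $\Phi_T(\Sigma)$ meets $\p M$.} By the strong maximum principle it lies in $\p M$. The image of $\Phi$ is then open and closed. By (T), $\Phi$ is injective, since the normals $\Phi_*\p_t$ all point out of $M$. So the data form a cylinder.

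\medskip
\noindent\textbf{Case 2: $\Phi_T$ is an embedding into $\operatorname{int}M$.} Removing $\Phi([0,T)\times\Sigma)$ leaves admissible data with the same topology, charge and boundary area. The local splitting applies to them and extends the cylinder, which contradicts the maximality of $T$.

\medskip
\noindent\textbf{Case 3: $\Phi_T$ maps into $\operatorname{int}M$ and has a double point.} By (T), the two normals $\Phi_*\p_t$ at a double point are opposite. Therefore $a=0$, and there are no triple points. The two sheets are tangent and totally geodesic, so they coincide locally. Hence the set of points of $\Sigma$ that share their image with another point is open. It is also closed, because $\Phi_T$ is an immersion of a compact surface. Exchanging the two preimages thus defines an isometric involution $\sigma$ of $\Sigma$ without fixed points. The image of $\Phi$ is again open and closed, and $M$ is the quotient described in Theorem~\ref{thm:neg}. Since $Q=0$, this case does not arise in Theorem~\ref{thm:pos}.
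\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $x,k\ge0$ put $G(x,k)=x-k+\sqrt{(x+k)^2+4|\Lambda|Q^2}$. This function is nonincreasing in $k$, and nondecreasing in $x$ with slope at most $2$. By Lemma~\ref{lem:top}, every compression region has $k\le s$ and $x+y\ge\gamma$. So
\[
2y+G(x,k)\ge G(x+y,k)\ge G(\gamma,s).
\]
Thus $\cA$ is at least the right-hand side of \eqref{explicit}, and Theorem~\ref{thm:neg} applies.
\end{proof}

\subsection{Optimality: Theorem~\ref{thm:opt}}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The lower bounds for $\cA_*$ have been proved. It remains to construct data on the given manifold.

\medskip
\noindent\textbf{Case $\Lambda\ge0$.} Let $(g,E)$ be admissible data on $M$ with $Q(\Sigma)\ne0$. Then $\p M$ is disconnected, $R_g\ge0$ and $R_g\not\equiv0$. With $\nu$ the outward normal, the problem
\[
-8\Delta u+R_gu=1\ \text{ in }M,\qquad4\p_\nu u+Hu=1\ \text{ on }\p M
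\]
is coercive and has a positive solution. The metric $u^4g$ has positive scalar curvature and strictly mean-convex boundary. By the theorem of Carlotto and Li \cite[Theorem~1.1]{CarlottoLi}, a compact orientable 3-manifold with such a metric has the form
\[
M\cong P_0\#P_1\#\cdots\#P_m\#Y_1\#\cdots\#Y_r\#\big(\#^n(S^2\times S^1)\big),
\]
where the $P_i$ are handlebodies, possibly balls, and the $Y_j$ are spherical space forms. We may assume $\Sigma=\p P_0$, and we have $m\ge1$. A basis of $H_2(M;\R)$ is given by the $m$ spheres that cut off $P_1,\dots,P_m$ and one nonseparating sphere in each $S^2\times S^1$. Hence $s(M)=b_2(M)=m+n=:s$.

Start with the $s$ joined throats of Section~\ref{sec:models}, each of charge $Q/s$. Their boundary consists of the joined sphere $T_0$ and the far ends $T_1,\dots,T_s$. Apply Lemma~\ref{lem:handle} as follows, always at points of the throats near which $E=0$.
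\begin{itemize}
\item Join each of $T_{m+1},\dots,T_s$ to $T_m$ by a 1-handle. Each handle merges two boundary spheres and adds a summand $S^2\times S^1$. We obtain $\#^n(S^2\times S^1)$ with $m+1$ balls removed.
\item For $0\le i\le m$, attach as many 1-handles to the $i$th boundary sphere as the genus of $P_i$.
\item Take the connected sum with each $Y_j$, suitably oriented, with $E=0$ and a round metric of scalar curvature greater than $2\Lambda$.
\end{itemize}
The result is admissible data on $M$ with totally geodesic boundary. The component $\Sigma$ has charge $Q$, and its area is arbitrarily close to the right-hand side of \eqref{pos}.

\medskip
\noindent\textbf{Case $\Lambda<0$.} Fix a compression region $W$, with $\p W=\Sigma\sqcup S$. We show that $\cA_*\le\cA_W$. Removing a small ball from $W$ does not change $\cA_W$, so we may assume $S\ne\varnothing$. Let $Z=\overline{M\setminus W}$. By Lemma~\ref{lem:top}~a), $M$ is obtained from $Z$ by attaching a collar and then 1-handles along $S$.

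We first distribute the charge. Put $q_i=0$ on inert components. On active components put
\[
q_i=\frac{|\g_i-1|}{x+k}\,Q\qquad\text{if }x+k>0 .
\]
If $x+k=0$, all active components are tori, and we give the whole charge to one of them. There is an active component unless $M$ is compact and $\p M=\Sigma$, in which case $Q=0$. With these choices the triangle inequality used after \eqref{root} is an equality. Hence the numbers
\[
\alpha_i=\frac{2\pi}{|\Lambda|}\Big(\g_i-1+\sqrt{(\g_i-1)^2+4|\Lambda|q_i^2}\Big)
\]
add up to $\cA_W$. Any $A_i>\alpha_i$ satisfies \eqref{strict}. Choose $A_i$ close to $\alpha_i$, and let $(h_i,\beta_i)$ define a throat over $S_i$ of area $A_i$ and charge $q_i$.

By Lemma~\ref{lem:top}~b) and de Rham's theorem, there is a closed 2-form $\omega$ on $Z$ with $\int_{S_i}\omega=4\pi q_i$ for all $i$. We take it to be zero on the components of $Z$ bounded by inert surfaces.

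Exhaust $Z$ by compact smooth domains $Z_1\subset Z_2\subset\cdots$, where $Z_1$ is a neighborhood of $\p Z$ and each $Z_{j+1}$ is a neighborhood of $Z_j$. Let $F_j=\p Z_j\setminus\p Z$. If $Z$ is compact, only $Z_1=Z$ is needed. Choose a metric $g_*$ on $Z$ that induces $h_i$ on $S_i$ and is a product in disjoint collars of $\p Z$ and of the $F_j$. After adding an exact form and shrinking the collars, we may assume that in each collar $\omega$ is the pullback of a form on the central surface, and that this form is $\beta_i$ for $S_i$.

Put $Z_0=\varnothing$. Choose $1\le r_1\le r_2\le\cdots$ so that $(r^2g_*,\omega)$ satisfies the inequality in \eqref{dec} strictly on $\overline{Z_j\setminus Z_{j-1}}$ for every $r\ge r_j$. Give this piece the metric $r_j^2g_*$. Then \eqref{scales} holds on $F_j$ for $r\in[r_j,r_{j+1}]$, so we can insert an expanding neck along $F_j$ between consecutive pieces. We make each neck of length at least $1$, which ensures completeness. Along each $S_i$, attach an expanding neck between the scales $r_1$ and $1$, and attach the throat at its small end.

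Finally, attach the 1-handles to the free ends of the throats by Lemma~\ref{lem:handle}. We obtain admissible data on $M$ with totally geodesic boundary and $Q(\Sigma)=Q$. The area $|\Sigma|$ is arbitrarily close to $\sum A_i$, and hence to $\cA_W$.
\end{proof}

The explicit bound \eqref{explicit} is also optimal for every pair $(\gamma,s)$. To see this, let $\Sigma$ have genus $\gamma+1$, and let $M$ be $[0,1]\times\Sigma$ with $s$ open balls removed. Then $s(M)=s$. Deleting collars of the boundary components other than $\{0\}\times\Sigma$ gives a compression region with $(k,x,y)=(s,\gamma,0)$. By Theorem~\ref{thm:opt} and Corollary~\ref{cor}, $\cA_*$ equals the right-hand side of \eqref{explicit}.

\end{document}
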